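\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{informal}{Theorem}
\renewcommand{\theinformal}{\Alph{informal}}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{\Pi^{\mathrm{in}}}
\newcommand{\Pout}{\Pi^{\mathrm{out}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\glo}{\mathrm{glo}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{\bf Invariant manifolds of a four-loop homoclinic bouquet:\\ a short proof by regularization}
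\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standing waves of coupled nonlinear Schr\"odinger systems lead to a four-dimensional conservative flow with two reflection symmetries and four loops homoclinic to a saddle. For eigenvalues $\pm\lambda_1,\pm\lambda_2$ with $\lambda_1<\lambda_2<2\lambda_1$, Bakrani recently constructed stable and unstable manifolds of this bouquet, determined their switching codes, and derived multi-bump orbits from a transverse intersection. We give a short, self-contained proof of all three results under a slightly weaker nondegeneracy assumption. A rescaling and a change of time turn the passage near the saddle into a regular differential equation on a compact interval. In logarithmic polar coordinates the Poincar\'e map is then $C^1$ away from finitely many directions, and the manifolds of the bouquet become invariant manifolds of hyperbolic periodic points.
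\end{abstract}

\tableofcontents

\section{Introduction}

Let $(f_1,f_2)$ be a smooth gradient vanishing at the origin. In the focusing cubic case, the coupled nonlinear Schr\"odinger system
\[
i\Psi_t+\Psi_{xx}+f_1(|\Psi|^2,|\Phi|^2)\Psi=0,\qquad
i\Phi_t+\Phi_{xx}+f_2(|\Psi|^2,|\Phi|^2)\Phi=0
\]
has four elementary real profiles with given frequencies: a $\operatorname{sech}$ pulse of either sign in either component. Bakrani \cite{Bak} found a mechanism that joins many such pulses into one bound state. The purpose of this paper is to prove his theorems more simply.

\paragraph{The spatial equation.}
A standing wave $(e^{i\omega_1t}\psi(x),e^{i\omega_2t}\phi(x))$ with real profiles satisfies
\[
\psi''=\omega_1\psi-f_1(\psi^2,\phi^2)\psi,\qquad
\phi''=\omega_2\phi-f_2(\psi^2,\phi^2)\phi .
\]
This Hamiltonian system is symmetric under a change of sign of either profile. Its origin $O$ is a saddle with eigenvalues $\pm\sqrt{\omega_1},\pm\sqrt{\omega_2}$, and the elementary profiles form a bouquet $B$ of four homoclinic loops in the zero energy level. For $\omega_1<\omega_2<4\omega_1$ and nondegenerate loops, the results are as follows.

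\begin{informal}[Informal]
The zero-energy orbits that remain near $B$ in one time direction without tending to $O$ form, together with $B$, a $C^1$ surface. It is tangent to the corresponding manifold of $O$ along the $\psi$-loops and transverse to it along the $\phi$-loops.
\end{informal}

\begin{informal}[Informal]
On these two surfaces, $\psi$-pulses and $\phi$-pulses alternate. Their signs follow an explicit rule of period two or four.
\end{informal}

\begin{informal}[Informal]
An orbit outside $B$ along which the two surfaces cross transversely is shadowed by bound states, with arbitrarily many pulses on each side.
\end{informal}

\paragraph{Relation to earlier work.}
Shilnikov and Turaev \cite{ST} treated the bouquet for equal eigenvalues. Super-homoclinic orbits to other configurations of loops were studied by Turaev \cite{Tur} and by Bakrani, Lamb and Turaev \cite{BLT}. The three theorems above are due to Bakrani \cite{Bak}, whose proof is the only one we know. It constructs a refined normal form and estimates the solutions of Shilnikov's boundary value problem, and their derivatives, with computer algebra. It then analyzes four kinds of passage near the saddle and verifies the hypotheses of the Afraimovich--Shilnikov cross-map theorem.

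Here the only nonlinear preparation of the vector field is to straighten the stable and unstable manifolds of $O$. One kind of passage is analyzed, and differentiable dependence of solutions on parameters replaces the estimates. The outside tools are the stable manifold theorem for $O$, the implicit function and contraction theorems, and the degree of a planar map.

No result of \cite{Bak} is used, but several of its ideas are kept. These are the sections and labels, the use of time reversal and of Liouville's formula, the division of a section into forward and backward invariant cones, the use of the slope as a coordinate, and the crossing argument for Theorem~\ref{thm:C}. The other devices are also borrowed. Parametrizing a passage by its duration goes back to Shilnikov \cite{Sh}. Our change of time is modeled on Levi-Civita's regularization \cite{LC}. The reciprocal of a logarithm serves as a boundary coordinate in the logarithmic blow-up of \cite{HMM}, as does the reciprocal neck length in gluing theory \cite{FOOO}. Section~\ref{sec:manifolds} is Perron's sequence-space proof of the unstable manifold theorem, in the form given by Irwin \cite{Ir}.

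\section{Abstract homoclinic setting and main results}\label{sec:setting}

Write $z=(z_1,z_2)\in\R^4$, $z_i=(u_i,v_i)$, $u=(u_1,u_2)$ and $v=(v_1,v_2)$. Throughout, $\{i,j\}=\{1,2\}$, and signs are identified with $\pm1$. We are given a $C^\infty$ system and a $C^\infty$ first integral
\[
\dot u_i=-\lambda_iu_i+O(|z|^2),\qquad
\dot v_i=\lambda_iv_i+O(|z|^2),\qquad
H=\gamma u_1v_1-\kappa u_2v_2+O(|z|^3),
\]
where $\gamma=\lambda_1/\lambda_2$ and $\kappa=\pm1$. Both are invariant under $z_1\mapsto-z_1$ and under $z_2\mapsto-z_2$.

\begin{assumption}\label{as:loops}
Each invariant plane $\{z_j=0\}$ contains two orbits $\Gamma_{i+},\Gamma_{i-}$ homoclinic to the origin $O$. Their union over $i=1,2$ is denoted by $B$.
\end{assumption}

\begin{assumption}\label{as:spectrum}
$0<\lambda_1<\lambda_2<2\lambda_1$.
\end{assumption}

By the stable manifold theorem, the forward and backward semiorbits that stay near $O$ tend to $O$ and fill $C^\infty$ graphs $v=h^s(u)$ and $u=h^u(v)$, respectively, tangent to the coordinate planes. These graphs are symmetric. Passing to the coordinates $(u-h^u(v),v-h^s(u))$ preserves everything above and gives
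\[
W^s_\loc(O)=\{v=0\},\qquad W^u_\loc(O)=\{u=0\}.
\]
Fix \emph{any} local coordinates with these properties. Changing the signs of $u_1$, $u_2$ and $H$ if necessary, we arrange that $\Gamma_{i\sigma}$ leaves $O$ with $\sigma v_i>0$ and returns with $\sigma u_i>0$. The sign $\kappa$ refers to this choice.

For a fixed small $\delta>0$, take small closed discs
\[
\Pin_{i\sigma}\subset\{u_i=\sigma\delta,\ H=0\},\qquad
\Pout_{i\sigma}\subset\{v_i=\sigma\delta,\ H=0\},
\]
centered on the $u_i$- and $v_i$-axes, transverse to the flow, and meeting $B$ only at their centers. We call them sections of type $i$. The equation $H=0$ can be solved there for $v_i$, respectively $u_i$, so $z_j$ is a coordinate on them.

On sections of type 1 put $(x,y)=z_2$. On sections of type 2 we use a linear function of $z_1$. By symmetry, the $z_1$-part of the variational equation along $\Gamma_{2\sigma}$ decouples, and its matrix is $\diag(-\lambda_1,\lambda_1)+O(e^{-2\lambda_2|t|})$. Let $t=0$ at the section, let $(\xi,\eta)$ be the solution with initial value $z_1$, and put
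\begin{equation}\label{eq:L}
(x,y)=Lz_1:=\lim\bigl(e^{\lambda_1t}\xi(t),\,e^{-\lambda_1t}\eta(t)\bigr),
\end{equation}
with $t\to+\infty$ on incoming and $t\to-\infty$ on outgoing sections. The vector on the right solves a linear equation with integrable coefficients $O(e^{-2(\lambda_2-\lambda_1)|t|})$. Hence the limit exists and $\det L>0$. For both types, $W^s_\loc(O)$ cuts the incoming sections in $\{y=0\}$, and $W^u_\loc(O)$ cuts the outgoing ones in $\{x=0\}$.

Let $T^\glo_i$ be the Poincar\'e map from $\Pout_{i\sigma}$ to $\Pin_{i\sigma}$ along $\Gamma_{i\sigma}$. By symmetry it is independent of $\sigma$. One such excursion is called a \emph{bump}. In the coordinates $(x,y)$ write
\[
M_i=DT_i^\glo(0)=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}.
\]
Since $\dot z_j=0$ on the loop, in the coordinate $z_j$ this derivative is a fundamental matrix of the $z_j$-part of the variational equation. So $\det M_i>0$ by Liouville's formula.

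\begin{assumption}\label{as:coeff}
The numbers $d_1,a_2,b_2,c_2,d_2$ are nonzero.
\end{assumption}

\begin{remark}
The normal-form coordinates in which \cite{Bak} states its theorems are one admissible choice above. In them the variational equation along the $u_2$- and $v_2$-axes is exactly $\dot\xi=-\lambda_1\xi$, $\dot\eta=\lambda_1\eta$. So $L$ is the identity, and our coefficients are those of \cite{Bak}. That paper also assumes $a_1b_1c_1\ne0$, which we do not need. Transversality of the loops is the condition $d_1d_2\neq0$.
\end{remark}

\begin{theorem}[Invariant manifolds and trapped orbits]\label{thm:A}
Under Assumptions~\ref{as:loops}--\ref{as:coeff}, every sufficiently small open neighborhood $\cU$ of $B\cup\{O\}$ in $\{H=0\}$ contains two-dimensional $C^1$ submanifolds $W^s_\loc(B)\supset B$ and $W^u_\loc(B)\supset B$. The second is backward invariant, its points approach $B$ in backward time, and:
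\begin{enumerate}[(i)]
\item it is tangent to $W^u_\glo(O)$ along $\Gamma_{1\pm}$, and transverse to it in $\{H=0\}$ along $\Gamma_{2\pm}$;
\item a point of $\cU\setminus W^u_\glo(O)$ belongs to $W^u_\loc(B)$ exactly when its backward semiorbit lies in $\cU$.
\end{enumerate}
The same statements hold for $W^s_\loc(B)$ and $W^s_\glo(O)$ in forward time.
\end{theorem}

A point of $W^u_\loc(B)\setminus B$ on $\Pin_{i\sigma}$ gets the label $i_\sigma^\nu$ with $\nu=\sgn y$. For $W^s_\loc(B)\setminus B$ we take $\nu=\sgn x$ if $i=1$ and $\nu=\sgn y$ if $i=2$. Define two permutations of the eight labels by
\begin{equation}\label{eq:S}
\begin{aligned}
S_u(1_\sigma^\nu)&=2_{\nu}^{\,\sigma\sgn c_2},&\qquad
S_u(2_\sigma^\nu)&=1_{\nu}^{\,\sigma\sgn(\kappa d_1a_2c_2)},\\
S_s(1_\sigma^\nu)&=2_{-\nu\sgn(\kappa a_2b_2)}^{\,-\sigma\sgn b_2},&
S_s(2_\sigma^\nu)&=1_{\nu}^{\,\sigma\sgn d_1}.
\end{aligned}
\end{equation}

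\begin{theorem}[Switching codes]\label{thm:B}
Along orbits in $W^u_\loc(B)\setminus B$, successive labels follow $S_u$ in forward time. The components of this set correspond bijectively to the cycles of $S_u$, called their codes. The same holds for $W^s_\loc(B)\setminus B$ and $S_s$.

There are four unstable codes of length two if $c_2>0$ and $\kappa d_1a_2>0$, and otherwise two of length four. There are four stable codes of length two if $b_2<0$ and $\kappa d_1a_2>0$, and otherwise two of length four.
\end{theorem}

Listing the cycles of \eqref{eq:S} gives the two tables of codes in \cite{Bak}. For the last result, let $W^{s}_\glo(B)$ and $W^{u}_\glo(B)$ be the unions of the orbits through the local manifolds.

\begin{assumption}\label{as:super}
$W^s_\glo(B)$ and $W^u_\glo(B)$ meet transversely in $\{H=0\}$ along an orbit $\Gamma\not\subset B$, called super-homoclinic.
\end{assumption}

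Choose sections $\Pin_{1\sigma_1}$ and $\Pin_{1\sigma_2}$ that $\Gamma$ crosses infinitely often in the past and in the future, respectively. Put $r_u=2$ if $c_2>0$ and $r_u=4$ otherwise. Put $r_s=2$ if $b_2<0$ and $r_s=4$ otherwise.

\begin{theorem}[Multi-bump homoclinic orbits]\label{thm:C}
Under Assumptions~\ref{as:loops}--\ref{as:super}, there are a point $P^u\in\Gamma\cap\Pin_{1\sigma_1}$ and a later point $P^s\in\Gamma\cap\Pin_{1\sigma_2}$ such that $\Gamma$ leaves $\cU$ between them and only there, and the following holds. For all sufficiently large $n$ and $m$ there is an orbit $\Gamma_{n,m}$ homoclinic to $O$ with these properties.
\begin{enumerate}[(i)]
\item It follows the segment of $\Gamma$ between $P^u$ and $P^s$, from a point $Q^u_{n,m}\in\Pin_{1\sigma_1}$ to a point $Q^s_{n,m}\in\Pin_{1\sigma_2}$. These points tend to $P^u$ and $P^s$ as $\min(n,m)\to\infty$.
\item Backward from $Q^u_{n,m}$ it follows the unstable code of $\Gamma$ in reverse and crosses $\Pin_{1\sigma_1}$ exactly $n$ more times. It then makes a last bump along $\Gamma_{1\sigma_1}$ and reaches $W^u_\loc(O)$. This semiorbit has $nr_u+1$ bumps.
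\item Forward from $Q^s_{n,m}$ it follows the stable code of $\Gamma$ and crosses $\Pin_{1\sigma_2}$ exactly $m$ more times, the last time on $W^s_\loc(O)$. This semiorbit has $mr_s$ bumps.
\end{enumerate}
In particular, there are infinitely many multi-bump homoclinic orbits.
\end{theorem}

\paragraph{Method and organization.}
Section~\ref{sec:local} regularizes the passage from type 1 to type 2 and replaces the center of each section by a circle of directions. The Poincar\'e map sends all but finitely many directions to eight points, which it permutes. Section~\ref{sec:dynamics} deduces Theorems~\ref{thm:A} and~\ref{thm:B} from the existence of the unstable curves of these points. The curves are constructed in Section~\ref{sec:manifolds}, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:C}.

\section{Local analysis near the equilibrium}\label{sec:local}

Multiplying the vector field by a positive constant changes neither the orbits nor the coordinates $(x,y)$. By Assumption~\ref{as:spectrum} we may therefore suppose that
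\begin{equation}\label{eq:large}
\lambda_2-\lambda_1>4,\qquad 2\lambda_1-\lambda_2>4,\qquad\text{and hence}\quad\lambda_2>\lambda_1>8.
\end{equation}
Let $T^\loc$ send a point of an incoming section to the next crossing of any of the eight sections, when there is one.

\subsection{Regularization of the passage}

Each asterisk below denotes an unspecified smooth function of $z$.

\begin{lemma}\label{lem:form}
Near $O$ we have
\begin{align*}
\dot u_i&=(-\lambda_i+\alpha_i)u_i+v_iu_j(*\,u_j+*\,v_j),\\
\dot v_i&=(\lambda_i+\beta_i)v_i+u_iv_j(*\,v_j+*\,u_j),\\
H&=h_1u_1v_1-\kappa h_2u_2v_2+*\,u_1^2v_2^2+*\,u_2^2v_1^2,
\end{align*}
where $\alpha_i,\beta_i,h_i$ are smooth, $\alpha_i(O)=\beta_i(O)=0$, $h_1(O)=\gamma$ and $h_2(O)=1$.
\end{lemma}

\begin{proof}
By Hadamard's lemma, a smooth function that vanishes on a coordinate subspace is a smooth combination of the coordinates defining that subspace. The integral formula for the coefficients respects parities.

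The function $\dot u_i$ is odd in $z_i$, even in $z_j$, and zero for $u=0$. Its restriction to $u_i=0$ thus vanishes for $v_i=0$ and for $u_j=0$. So the restriction is $v_iu_j$ times a function odd in $z_j$, and such a function has the form $*\,u_j+*\,v_j$. The rest of $\dot u_i$ is divisible by $u_i$. The same argument applies to $\dot v_i$.

Since $H$ vanishes for $u=0$ and for $v=0$, we have $H=\sum_{k,l}h_{kl}u_kv_l$. The coefficients $h_{12}$ and $h_{21}$ are odd in $z_1$ and in $z_2$, so they are combinations of $u_1u_2$, $u_1v_2$, $v_1u_2$ and $v_1v_2$. Every resulting term other than $u_1^2v_2^2$ and $u_2^2v_1^2$ contains $u_1v_1$ or $u_2v_2$.
\end{proof}

The next lemma is the main step. In it, $\eps=e^{-\tau}$, where $\tau$ is the duration of the passage.

\begin{lemma}\label{lem:passage}
Fix signs $\sigma,\sigma'$. There are constants $k_1,k_2,k_3>0$ and $C^1$ functions $Y(X,\eps)\in\R$ and $Z(X,\eps)\in\R^2$, defined near the line $\eps=0$ in $\R^2$, such that
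\[
Y(X,0)=\sigma'k_1,\qquad Z(X,0)=\sigma\,(k_2,\ \kappa\sigma'k_3X),
\]
and, for $\eps>0$,
\begin{equation}\label{eq:passage}
T^\loc:\quad(\eps^{2\lambda_1-\lambda_2}X,\ \eps^{\lambda_2}Y)\in\Pin_{1\sigma}
\quad\longmapsto\quad \eps^{\lambda_1}Z\in\Pout_{2\sigma'}.
\end{equation}
As $\eps\to0$ with $X$ bounded, these orbit segments approach $B\cup\{O\}$ uniformly.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.}
For $0\le t\le\tau$ put $p=e^{-t}$ and $q=e^{t-\tau}$, so that $pq=\eps$. Substitute $u_i=m_iU_i$ and $v_i=n_iV_i$, where
\[
m_1=p^{\lambda_1},\qquad n_1=p^{\lambda_1}q^{2\lambda_1},\qquad
m_2=p^{2\lambda_1}q^{2\lambda_1-\lambda_2},\qquad n_2=q^{\lambda_2}.
\]
These weights satisfy $\dot m_i=-\lambda_im_i$, $\dot n_i=\lambda_in_i$ and $m_in_i=\eps^{2\lambda_1}$. Put $l_{ij}=(m_in_j)^2\eps^{-2\lambda_1}$, that is,
\[
l_{12}=q^{2\lambda_2-2\lambda_1},\qquad l_{21}=p^{4\lambda_1}q^{6\lambda_1-2\lambda_2}.
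\]
For $w=(U_1,V_1,U_2,V_2)$ and $\widehat H=\eps^{-2\lambda_1}H$, Lemma~\ref{lem:form} gives
\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot U_i&=\alpha_iU_i+V_iU_j(*\,l_{ji}U_j+*\,n_i^2V_j),\\
\dot V_i&=\beta_iV_i+U_iV_j(*\,l_{ij}V_j+*\,m_i^2U_j),\\
\widehat H&=h_1U_1V_1-\kappa h_2U_2V_2+*\,l_{12}U_1^2V_2^2+*\,l_{21}U_2^2V_1^2.
\end{aligned}
\end{equation}
The functions $\alpha_i,\beta_i$ are smooth combinations of the coordinates of $z$. Hence each term of $\dot w$ is a smooth function of $(z,w)$ times a monomial $p^aq^b\not\equiv1$. By \eqref{eq:large}, every nonzero exponent $a$ or $b$ exceeds $4$.

\emph{Step 2: change of time.}
Put $\theta=(q^2-p^2)/2$ and $R=\sqrt{\theta^2+\eps^2}$. Then
\[
p^2=R-\theta,\qquad q^2=R+\theta,\qquad \dot\theta=2R,
\]
and $0\le t\le\tau$ becomes $|\theta|\le(1-\eps^2)/2$. We use these formulas to define $p,q\ge0$ for all real $(\theta,\eps)$. In the time $\theta$, each monomial of Step 1 is replaced by
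\[
(R-\theta)^{a/2}(R+\theta)^{b/2}/(2R).
\]
This function is $C^1$ away from the origin and homogeneous of degree greater than $1$. It is therefore $C^1$ on the whole $(\theta,\eps)$-plane, and so are the weights. Thus $dw/d\theta$, $z$ and $\widehat H$ are $C^1$ functions of $(\theta,\eps,w)$, \emph{including at $\eps=0$}, as long as $z$ lies in the coordinate neighborhood.

Let $w^-,w^0,w^+$ be the values of a solution at the left end, at $\theta=0$ and at the right end. The solution exists on the whole interval for an open set of $(w^0,\eps)$, and there $w^\pm$ are $C^1$ functions of $(w^0,\eps)$.

\emph{Step 3: the system at $\eps=0$.}
For $\theta<0$ the system is \eqref{eq:scaled} with $q=0$ and $p=e^{-t}$, $t\ge0$. Of the six weights $m_i,n_i,l_{ij}$, only $m_1$ is nonzero. So $z=(m_1U_1,0,0,0)$ and
\[
\dot U_1=\alpha_1U_1,\qquad \dot U_2=\alpha_2U_2,\qquad \dot V_2=\beta_2V_2 .
\]
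For $\theta>0$ we have $p=0$ and $q=e^t$, $t\le0$. Only $n_2$ and $l_{12}$ are nonzero. So $z=(0,0,0,n_2V_2)$ and
\[
\dot V_2=\beta_2V_2,\qquad \dot U_1=\alpha_1U_1,\qquad \dot V_1=\beta_1V_1+*\,l_{12}V_2^2U_1 .
\]
In each case the omitted equation is affine in its own unknown.

The conditions $U_1^-=\sigma\delta$ and $V_2^+=\sigma'\delta$ say that $z$ runs into $O$ along $\Gamma_{1\sigma}$ and then out along $\Gamma_{2\sigma'}$. On these tails $\alpha_1$ and $\beta_2$ are integrable in $t$. So the conditions determine values $U_1^0$ and $V_2^0$, with signs $\sigma$ and $\sigma'$. The remaining equations, solved in turn, are linear. Hence the solution exists on the whole interval for all $U_2^0$ and $V_1^0$. Moreover, $U_2^-$ and $V_2^-$ are fixed positive multiples of $U_2^0$ and $V_2^0$.

For $\theta>0$, the pair $(\xi,\eta)=(q^{-\lambda_1}U_1,q^{\lambda_1}V_1)$ satisfies
\[
\dot\xi=(-\lambda_1+\alpha_1)\xi,\qquad \dot\eta=(\lambda_1+\beta_1)\eta+*\,v_2^2\xi .
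\]
This is the variational equation along $\Gamma_{2\sigma'}$ obtained from Lemma~\ref{lem:form}. By \eqref{eq:L},
\begin{equation}\label{eq:corner}
L(U_1^+,V_1^+)=(U_1^0,V_1^0)\qquad\text{at }\eps=0.
\end{equation}

\emph{Step 4: the boundary conditions.}
We solve
\[
U_1^-=\sigma\delta,\qquad V_2^+=\sigma'\delta,\qquad U_2^-=X,\qquad \widehat H|_{\theta=0}=0
\]
for $w^0$. At $\eps=0$ the last equation reads $\gamma U_1^0V_1^0=\kappa U_2^0V_2^0$. By Step 3 there is one solution for each $X$, and its component $V_1^0$ is a fixed positive multiple of $\kappa\sigma\sigma'X$. The Jacobian matrix with respect to $(U_1^0,V_2^0,U_2^0,V_1^0)$ is triangular there. Its first three diagonal entries are derivatives of flows of scalar equations, and the fourth is $\gamma U_1^0$. None is zero, so the implicit function theorem gives a $C^1$ solution $w^0(X,\eps)$ near the line $\eps=0$.

Put $Y=V_2^-$ and $Z=L(U_1^+,V_1^+)$. Their values at $\eps=0$ follow from Step 3 and \eqref{eq:corner}. For $\eps>0$, the curve $z$ is an orbit segment in $\{H=0\}$. At its ends $(p,q)=(1,\eps)$ and $(p,q)=(\eps,1)$, so its endpoints are those in \eqref{eq:passage}. Finally, $z$ is $C^1$ in $(\theta,X,\eps)$. At $\eps=0$ it traces an arc of $B\cup\{O\}$ that meets the sections only at its ends, and transversely. Hence for small $\eps>0$ the segment is close to this arc and crosses no section in between.
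\end{proof}

\subsection{The Poincar\'e maps in logarithmic polar coordinates}

For a small nonzero point $P=(x,y)$ of a section put
\[
\varphi=\arg P,\qquad \rho=\frac1{\log(1/|P|)}.
\]
We regard $(\varphi,\rho)$ as a point of a cylinder $S^1\times\R$, one for each section. The points with $\rho=0$ are called \emph{directions}, and we name them by nonzero vectors. Negative values of $\rho$ are auxiliary.

\begin{lemma}\label{lem:polar}
Let $A(\omega,\eps)$ and $A'(\omega,\eps)$ be $C^1$ functions with values in $\R^2\setminus\{0\}$, defined for $\eps\ge0$ near $(\omega_0,0)$, with $\partial_\omega\arg A(\omega_0,0)\ne0$. Suppose that a map sends $\eps^aA$ to $\eps^bA'$ for $\eps>0$, where $a,b>0$. Then in the coordinates $(\varphi,\rho)$ it extends to a $C^1$ map on a neighborhood of the direction $A(\omega_0,0)$. It sends the direction $A(\omega,0)$ to the direction $A'(\omega,0)$. Its derivative there is diagonal, with second entry $a/b$.
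\end{lemma}

\begin{proof}
Substitute the smooth function $\eps=e^{-1/s}$ for $s>0$, $\eps=0$ for $s\le0$. For $s>0$, the point $\eps^aA$ has coordinates
\[
\Lambda(\omega,s)=\Bigl(\arg A,\ \frac{s}{a-s\log|A|}\Bigr).
\]
This formula is $C^1$ near $(\omega_0,0)$, with derivative $\diag(\partial_\omega\arg A,1/a)$ at $s=0$. So $\Lambda$ is a local diffeomorphism, and $\rho$ has the sign of $s$. Define $\Lambda'$ in the same way from $A'$ and $b$. The extension is $\Lambda'\circ\Lambda^{-1}$.
\end{proof}

Take $A=(\cos\omega,\sin\omega)$, $A'=\eps^{-1}T_i^\glo(\eps A)$ and $a=b=1$. This shows that $T_i^\glo$ extends to a $C^1$ local diffeomorphism near every direction. It acts on directions by $M_i$, and its derivative there is diagonal with second entry $1$. For the local map, put
\[
\mu_1=\frac{\lambda_2}{\lambda_1}>1,\qquad \mu_2=\frac{\lambda_1}{2\lambda_1-\lambda_2}>1 .
\]

\begin{proposition}\label{prop:local}
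The map $T^\loc$ extends to a $C^1$ map near each of the following directions, and acts on them by
\begin{align*}
(x,y)\text{ on }\Pin_{1\sigma},\quad y\ne0&\quad\longmapsto\quad \sigma\,(1,0)\text{ on }\Pout_{2,\sgn y},\\
(x,y)\text{ on }\Pin_{2\sigma},\quad xy\ne0&\quad\longmapsto\quad \kappa\sigma\sgn(xy)\,(0,1)\text{ on }\Pout_{1,\sgn y}.
\end{align*}
Its derivative there is $\diag(0,\mu_1)$ and $\diag(0,\mu_2)$, respectively. Near these directions, the orbit segments approach $B\cup\{O\}$ uniformly as $\rho\to0^+$. The same holds for $(T^\loc)^{-1}$, with incoming and outgoing sections interchanged and the two coordinates interchanged.
\end{proposition}

\begin{proof}
Putting $X=\eps^{2\lambda_2-2\lambda_1}\omega$ in \eqref{eq:passage} gives
\[
\eps^{\lambda_2}(\omega,Y)\longmapsto\eps^{\lambda_1}Z .
\]
At $\eps=0$ the vector $(\omega,\sigma'k_1)$ runs through all directions with $\sgn y=\sigma'$, at nonzero angular speed, while $Z=(\sigma k_2,0)$ is constant. Lemma~\ref{lem:polar} gives the first line.

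Reversing time and exchanging $u$ with $v$ gives a system of the same kind, with the same $\kappa$. It interchanges incoming with outgoing sections, and $x$ with $y$. So Lemma~\ref{lem:passage}, applied to that system, gives passages of the original one of the form
\[
\eps^{\lambda_1}\widetilde Z\in\Pin_{2\sigma'}\longmapsto
\eps^{2\lambda_1-\lambda_2}\bigl(\eps^{2\lambda_2-2\lambda_1}\widetilde Y,\ X\bigr)\in\Pout_{1\sigma},
\qquad \widetilde Z(X,0)=\sigma\,(\kappa\sigma'\tilde k_3X,\ \tilde k_2).
\]
As $X\ne0$ and $\sigma$ vary, $\widetilde Z(X,0)$ runs through all directions with $xy\neq0$, and $\sigma=\sgn y$, $\sgn X=\kappa\sigma'\sgn(xy)$. Lemma~\ref{lem:polar} with $\omega=X$ gives the second line. The statement about the inverse is what we have just proved, applied to the reversed system.
\end{proof}

\section{Dynamics and switching near the homoclinic loops}\label{sec:dynamics}

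Let $\Pi$ be the union of the four incoming sections, and let $T$ be the first-return map to $\Pi$. Define four finite sets of directions on $\Pi$:
\[
\begin{array}{c|ll}
 &\text{on each }\Pin_{1\sigma}&\text{on each }\Pin_{2\sigma}\\ \hline
\Sigma^+&\pm(1,0)&\pm(0,1),\ \pm(1,0)\\
\Sigma^-&\pm(b_1,d_1)&\pm(a_2,c_2),\ \pm(b_2,d_2)\\
E^s&\pm(1,0)&\pm(0,1)\\
E^u&\pm(b_1,d_1)&\pm(a_2,c_2)
\end{array}
\]
The set $\Sigma^+$ consists of the incoming directions excluded in Proposition~\ref{prop:local}. The set $\Sigma^-$ is the image of the excluded outgoing directions under the global maps. We have $E^s\subset\Sigma^+$ and $E^u\subset\Sigma^-$, and Assumption~\ref{as:coeff} says precisely that
\begin{equation}\label{eq:disjoint}
\Sigma^+\cap\Sigma^-=\emptyset .
\end{equation}
The sign conventions before Theorem~\ref{thm:B} identify each of $E^u$ and $E^s$ with the set of eight labels.

\begin{proposition}\label{prop:return}
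Near each direction outside $\Sigma^+$, the map $T$ has a $C^1$ extension. It sends that direction into $E^u$, with derivative $\diag(0,\mu_1)$ or $\diag(0,\mu_2)$, and it acts on $E^u$ as $S_u$. The same holds for $T^{-1}$, with $\Sigma^-$, $E^s$ and $S_s^{-1}$.
\end{proposition}

\begin{proof}
Compose Proposition~\ref{prop:local} with the global maps. By \eqref{eq:disjoint}, the extension of $T$ is defined on $E^u$ and that of $T^{-1}$ on $E^s$. It remains to read off the signs.

The map $T$ sends $1_\sigma^\nu$ to $\sigma(a_2,c_2)$ on $\Pin_{2\nu}$. It sends $2_\sigma^\nu$ to $\kappa\sigma\sgn(a_2c_2)(b_1,d_1)$ on $\Pin_{1\nu}$. This is $S_u$.

Since $\det M_i>0$, the inverse global maps send $1_\sigma^\nu,2_\sigma^\nu\in E^s$ to the directions $\nu(d_1,-c_1)$ and $\nu(-b_2,a_2)$. Then $(T^\loc)^{-1}$ sends these to $2_{\nu\sgn d_1}^{\,\sigma}$ and $1_{-\nu\sgn b_2}^{\,-\sigma\sgn(\kappa a_2b_2)}$. This is $S_s^{-1}$.
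\end{proof}

Thus $E^u$ consists of hyperbolic periodic points of $T$, and $E^s$ of hyperbolic periodic points of $T^{-1}$. The two cases are now alike, and we write out only the first. Fix $1<\mu_0<\min(\mu_1,\mu_2)$. For a direction $e$ and small $r>0$ define boxes
\[
N_e=\{|\varphi-e|\le r,\ 0\le\rho\le r\},\qquad N=\bigcup_{e\in E^u}N_e .
\]
We take $r$ so small that the sixteen boxes at $E^u\cup E^s$ are disjoint, the sign defining the label is constant on each, and $T(N_e)\cap N\subset N_{S_ue}$ for $e\in E^u$. A \emph{backward orbit} of $P_0$ is a sequence with $TP_{n+1}=P_n$. The following lemma is proved in Section~\ref{sec:manifolds}.

\begin{lemma}\label{lem:curves}
For all small $r$ we have $\rho\circ T\ge\mu_0\rho$ on $N$, and there is $k<1$ such that for every $e\in E^u$:
\begin{enumerate}[(i)]
\item the points of $N_e$ with an infinite backward orbit in $N$ form a $C^1$ graph $G_e=\{\varphi=g_e(\rho),\ 0\le\rho\le r\}$, with $g_e(0)=e$;
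\item a point of $N_e$ with $n$ successive preimages in $N$ satisfies $|\varphi-g_e(\rho)|\le2rk^n$;
\item in the coordinates $(x,y)$, the graphs $G_e$ and $G_{-e}$ join into a $C^1$ curve through the center, tangent to $e$.
\end{enumerate}
\end{lemma}

We have not described the passages that start near $\Sigma^+$. The next argument shows that there is no need to.

\begin{lemma}\label{lem:trap}
There is $r'\in(0,r)$ such that every infinite backward orbit in $\{0<\rho<r'\}$ lies in $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint}, the sets $\Sigma^+$ and $\Sigma^-$ have disjoint open neighborhoods in the circles of directions. Let $C^+$ and $C^-$ be their complements. These compact sets cover all directions, and $C^-$ is a neighborhood of $E^s$. By Proposition~\ref{prop:return} and compactness, there is $r'$ such that for $0<\rho(P)<r'$,
\begin{align*}
\varphi(P)\in C^+&\ \Longrightarrow\ TP\in N,\\
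\varphi(P)\in C^-&\ \Longrightarrow\ \varphi(T^{-1}P)\in C^-\ \text{ and }\ \rho(T^{-1}P)\ge\mu_0\,\rho(P).
\end{align*}
If some point of the backward orbit had $\varphi\in C^-$, repeated use of the second implication would contradict $\rho<r'$. So all its points have $\varphi\in C^+$, and $P_n=TP_{n+1}\in N$ for every $n$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Cover $B\cup\{O\}$ by a small ball around $O$ and four thin flow tubes of finite length through the incoming sections. Let $\cU$ lie in their union and meet $\Pi$ only where $\rho<r'$. A backward semiorbit in $\cU$ either ends up in the ball, and then tends to $O$, or crosses $\Pi$ infinitely often. Define
\[
\cW=W^u_\loc(B):=B\cup\{z\notin W^u_\glo(O):\ \text{the backward semiorbit of $z$ lies in }\cU\}.
\]
This set is backward invariant and satisfies (ii).

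By Lemmas~\ref{lem:trap} and~\ref{lem:curves}, the backward crossings of a point of $\cW\setminus B$ lie on the graphs $G_e$, with $\rho\to0$. By Proposition~\ref{prop:local}, its orbit therefore approaches $B$. Conversely, take a point of $G_e$ with small $\rho>0$. It has infinitely many backward crossings, all with smaller $\rho$. So its backward semiorbit stays in $\cU$ and does not tend to $O$, and the point belongs to $\cW$. Hence near each center, $\cW\cap\Pi$ is exactly the $C^1$ curve of Lemma~\ref{lem:curves}(iii).

If an orbit segment lies in $\cU$, then one of its ends belongs to $\cW$ exactly when the other does. So in a neighborhood of each center, $\cW$ is the $C^1$ surface swept out by that curve. Every point of $\cW$ flows backward inside the open set $\cU$ into one of these neighborhoods. Thus $\cW$ is a $C^1$ surface near each of its points.

By invariance it suffices to check (i) at the centers of $\Pi$. The trace of $W^u_\glo(O)$ is $T_i^\glo\{x=0\}$, with tangent $(b_i,d_i)$. The trace of $\cW$ has tangent $(b_1,d_1)$ for $i=1$ and $(a_2,c_2)$ for $i=2$. Since $\det M_2\ne0$, this proves (i). In the stable case the trace of $W^s_\glo(O)$ is horizontal, while the directions in $E^s$ are horizontal for $i=1$ and vertical for $i=2$.
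\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
All crossings of $\cW\setminus B$ with $\Pi$ lie in $N$, so successive labels follow $S_u$. Each point of $\cW\setminus B$ thus determines a cycle of $S_u$. The cycle is locally constant, because the boxes are disjoint and compact. The backward semiorbit of the point meets arbitrarily short initial arcs of $G_e\cap\{\rho>0\}$, for every $e$ in the cycle. Such arcs are connected subsets of $\cW\setminus B$. So two points lie in the same component exactly when they have the same cycle. The stable case is identical.

Both permutations alternate the types, and by \eqref{eq:S},
\begin{equation}\label{eq:squares}
S_u^2(1_\sigma^\nu)=1_{\sigma\sgn c_2}^{\,\nu\sgn(\kappa d_1a_2c_2)},\qquad
S_s^2(1_\sigma^\nu)=1_{-\sigma\sgn b_2}^{\,-\nu\sgn(\kappa d_1a_2b_2)} .
\end{equation}
Each square is the identity under the stated sign conditions, and is otherwise an involution without fixed points. This gives the numbers and lengths of the cycles.
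\end{proof}

\section{Existence of the invariant manifolds}\label{sec:manifolds}

\begin{proof}[Proof of Lemma~\ref{lem:curves}]
We work on the squares $|\varphi-e|\le r$, $|\rho|\le r$, for $e\in E^u$. We measure $\varphi$ from the center of each square and use the maximum norm. By Proposition~\ref{prop:return},
\begin{equation}\label{eq:Tform}
T(P)=\bigl(F_1(P),\ \mu\rho+F_2(P)\bigr),\qquad P=(\varphi,\rho).
\end{equation}
Here $\mu\in\{\mu_1,\mu_2\}$ and the $C^1$ functions $F_1,F_2$ depend on the square. The functions and their derivatives vanish at its center, so they have a common Lipschitz constant $\ell$ that tends to $0$ with $r$. Take $r$ so small that
\[
\min(\mu_1,\mu_2)-\ell\ge\mu_0,\qquad k:=\max\{\ell,\ (1+\ell)/\mu_0\}<1 .
\]
Since $F_2=0$ for $\rho=0$, the map $T$ multiplies $\rho$ by a factor of at least $\mu_0$. In particular it preserves the sign of $\rho$.

Let $P_n=(\varphi_n,\rho_n)$ lie in the square at $S_u^{-n}e$, for $n\ge0$. This sequence is a backward orbit starting at height $\rho$ exactly when
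\begin{equation}\label{eq:fixed}
\rho_0=\rho,\qquad \varphi_n=F_1(P_{n+1}),\qquad \rho_{n+1}=\bigl(\rho_n-F_2(P_{n+1})\bigr)/\mu .
\end{equation}
For $|\rho|\le r$, the right sides define a $k$-contraction of the closed ball of radius $r$ in the space of bounded sequences. It is $C^1$ jointly in $\rho$ and the sequence, because only finitely many functions occur and their derivatives are uniformly continuous. Its unique fixed point is therefore $C^1$ in $\rho$, and is zero for $\rho=0$. The entry $\varphi_0$ defines $g_e$, which proves (i).

For (ii), let $P_0',\dots,P_n'$ be a finite backward orbit in $N$. Compare it with the infinite one $(P_h)$ that starts in the same box at the same height. Put $D_m=\max_{h\le m}|P_h-P_h'|$. Then \eqref{eq:fixed} gives $D_m\le kD_{m+1}$ for $m<n$. Hence $D_0\le2rk^n$.

For (iii), parametrize $G_e$ by the Euclidean radius $s=e^{-1/\rho}$. Then $s\,d\varphi/ds=\rho^2g_e'(\rho)\to0$ as $s\to0$. So the derivative of $s(\cos\varphi,\sin\varphi)$ tends to the unit vector in the direction $e$. For $G_{-e}$ it tends to the opposite vector.
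\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\paragraph{Approximating graphs.}
A \emph{spanning graph} in $N_e$ is the graph of a $1$-Lipschitz function $\varphi(\rho)$ on $[0,r]$ with $\varphi(0)=e$. Let $e\in E^u$. By \eqref{eq:Tform}, if two points of such a graph differ in height by $\Delta>0$, then their images differ in height by at least $\mu_0\Delta$ and in angle by at most $\ell\Delta$. So the image of a spanning graph in $N_e$ contains a spanning graph in $N_{S_ue}$. The same holds for $T^{-1}$ and $E^s$.

On a section of type 1, the two halves of $T_1^\glo\{x=0\}\subset W^u_\glo(O)$ start at the points of $E^u$. They have $d\varphi/d\rho=0$ there, because the extended global map has diagonal derivative. We may assume that $r$ was chosen so small that they contain spanning graphs. The two halves of $\{y=0\}\subset W^s_\loc(O)$ contain constant spanning graphs at the points of $E^s$. We call all of these the \emph{initial graphs}.

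Choose $P^u$ far in the past of $\Gamma$ and $P^s$ far in its future, on the prescribed sections. Then $P^u\in G_e$ and $P^s\in G_{e'}$ for some $e\in E^u$ and $e'\in E^s$, at heights in $(0,r)$, and the two tails of $\Gamma$ lie in $\cU$. The segment between them leaves $\cU$. Otherwise $P^u$ would lie on both local manifolds, and hence in two disjoint boxes.

By \eqref{eq:squares}, a label of type 1 returns to its section exactly at multiples of $r_u$ steps under $S_u$, and of $r_s$ steps under $S_s$. Apply $T$ to the initial graph at $S_u^{-nr_u}e$ a total of $nr_u$ times, keeping the spanning part each time. This gives a spanning graph $K_n^u\subset N_e$. Likewise, $mr_s$ applications of $T^{-1}$ to the initial graph at $S_s^{mr_s}e'$ give a spanning graph $K_m^s\subset N_{e'}$. By Lemma~\ref{lem:curves}(ii), $K_n^u\to G_e$ and $K_m^s\to G_{e'}$ uniformly.

\paragraph{Crossing argument.}
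Let $\mathcal P$ be the Poincar\'e map along $\Gamma$ from a neighborhood of $P^u$ to a neighborhood of $P^s$. Parametrize all graphs by their height. By Assumption~\ref{as:super}, the planar map
\[
(\rho,\rho')\longmapsto\mathcal P\bigl(G_e(\rho)\bigr)-G_{e'}(\rho')
\]
has a nondegenerate zero at the heights of $P^u$ and $P^s$. Its degree on every small disc around that zero is $\pm1$. The maps $\mathcal P(K_n^u(\rho))-K_m^s(\rho')$ converge to it uniformly there as $\min(n,m)\to\infty$. So for all large $n$ and $m$ they have zeros, and these can be chosen to converge to the given one. We obtain points
\[
Q^u_{n,m}\in K_n^u,\qquad Q^s_{n,m}=\mathcal P(Q^u_{n,m})\in K_m^s .
\]
They lie on an orbit $\Gamma_{n,m}\subset W^u_\glo(O)\cap W^s_\glo(O)$ that satisfies (i).

\paragraph{Visits and bumps.}
The first $nr_u$ backward iterates of $Q^u_{n,m}$ lie in the boxes at $S_u^{-1}e,\dots,S_u^{-nr_u}e$. Exactly $n$ of them lie on $\Pin_{1\sigma_1}$, and each step contains one bump. The last iterate lies on an initial graph, so one more bump along $\Gamma_{1\sigma_1}$ leads back to $W^u_\loc(O)$. This is (ii).

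The first $mr_s$ forward iterates of $Q^s_{n,m}$ lie in the boxes at $S_se',\dots,S_s^{mr_s}e'$. Exactly $m$ of them lie on $\Pin_{1\sigma_2}$, and the last lies on $W^s_\loc(O)$. This is (iii). A single homoclinic orbit crosses $\Pi$ only finitely often, so infinitely many of the orbits $\Gamma_{n,m}$ are distinct. \qed

\end{document}
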